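\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Learn}{\textup{\textsc{MSO-Consistent-Learn}}}
\newcommand{\ERM}{\textup{\textsc{MSO-ERM}}}
\newcommand{\Cover}{\textup{\textsc{Cover}}}
\newcommand{\MSO}{\textup{\textsf{MSO}}}
\newcommand{\Wone}{\textup{\textsf{W[1]}}}
\newcommand{\Ok}{O_\kappa}
\newcommand{\tO}{\widetilde{O}}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\st}{st}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\ex}{ex}
\DeclareMathOperator{\pr}{pr}
\newcommand{\problem}[2]{\begin{center}\fbox{\begin{minipage}{0.9\textwidth}
#1\\[1mm]#2\end{minipage}}\end{center}}

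\title{The Fine-Grained Complexity of Learning\\ Monadic Second-Order Logic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider learning a concept definable in monadic second-order logic with
$\ell$ vertex parameters from $m$ labeled $k$-tuples of vertices of a graph
$G$ of bounded clique-width. Van Bergerem, Grohe, and Runde (CSL 2025) solved
this problem in time $O((m+1)^g|V(G)|^2)$, where $g$ depends on the
clique-width, the number of labels, the quantifier rank, $k$, and $\ell$.
After a linear-time pass over a clique-width expression, our algorithm needs
time $O(m^{\ell/2})$ for $\ell\ge3$ and $O(m\log^2m)$ for $\ell\le2$. The other
parameters only affect the constant factors. If no consistent hypothesis
exists, the algorithm finds one with the fewest errors.

We also characterize the optimal exponent of $m$ for consistent learning. For
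all $k\ge2$ and $\ell\ge1$, every quantifier rank, and every clique-width bound
of at least $4$, it equals the optimal exponent of a box coverage problem. For
$k\ge\ell$, this is the coverage version of Klee's measure problem in dimension
$\ell$. Finally, deciding whether a consistent hypothesis exists is
\Wone-complete.
\end{abstract}

\section{Introduction}

In the logical learning framework of Grohe and Tur\'an~\cite{GT}, the objects
to be classified are $k$-tuples of vertices of a labeled graph $G$, the
\emph{background graph}. A \emph{hypothesis} $h_{\varphi,\bar w}$ is given by a
formula $\varphi(x_1,\dots,x_k;y_1,\dots,y_\ell)$ and \emph{parameters}
$\bar w\in V(G)^\ell$. It classifies $\bar v\in V(G)^k$ as positive if
$G\models\varphi(\bar v;\bar w)$ and as negative otherwise. Here, $\varphi$ will
be a formula of monadic second-order logic (\MSO) of quantifier rank at most
$q$.

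The learner receives a \emph{training sequence} of $m$ tuples, each marked as
positive or negative. In the problem \Learn, it has to find a hypothesis that
classifies all of them correctly, if there is one. In the more general problem
\ERM{} (empirical risk minimization), it has to minimize the number of errors.

Van Bergerem, Grohe, and Runde~\cite{BGR} studied \Learn{} on graphs of
clique-width at most $c$, given by a $c$-expression $\Xi$. They showed that the
problem is fixed-parameter linear for $k=1$. Their main result is an algorithm
for arbitrary $k$ with running time
\[
  O\bigl((m+1)^{g(c,|\Lambda|,q,k,\ell)}\,|V(G)|^2\bigr),
\]
where $\Lambda$ is the label set of $G$. The exponent produced by their proof
is a product of a VC dimension and a number of \MSO{} types, so it is
non-elementary in $q$. We ask what the right exponent is.

\paragraph*{Our Contributions}
Let $\kappa:=c+q+k+\ell$. Our first result separates the size of the graph from
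the number of examples. It is linear in the former, and the exponent of the
latter depends on $\ell$ alone.

\begin{theorem}\label{thm:main}
There is a computable function $f$ such that \ERM, and hence \Learn, can be
solved in time
\[
  f(\kappa)\cdot\bigl(|\Xi|+m^{\ell/2}\bigr)\ \text{ for }\ell\ge3
  \qquad\text{and}\qquad
  f(\kappa)\cdot\bigl(|\Xi|+m\log^2m\bigr)\ \text{ for }\ell\le2 .
\]
\end{theorem}

The algorithm of~\cite{BGR} lists all sequences of types that parameters can
realize over the examples. No such algorithm can reach our bound, because the
formula $\bigvee_i x=y_i$ already classifies $m$ vertices in at least
$\binom m\ell$ ways. We use a geometric view instead.

\begin{example}
Let $G$ be a path with vertices $1,\dots,n$ whose first vertex is labeled, so
that the order is \MSO-definable. Let $\varphi$ be
$x_1\le y_1\wedge x_2\le y_2$. A negative example $(v_1,v_2)$ rules out the
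parameters in the rectangle $[v_1,n]\times[v_2,n]$, and a positive example
rules out two strips. The consistent parameters are the points of $[n]^2$ that
remain uncovered.
\end{example}

Let $\Cover(k,\ell)$ be the problem of deciding whether $m$ axis-parallel boxes
in an $\ell$-dimensional grid, each restricting at most $k$ coordinates, leave
a point uncovered. Our second result says that consistent learning has the
same complexity as this problem, up to the polylogarithmic factors hidden by
$\tO$.

\begin{theorem}\label{thm:equiv}
Fix $c\ge4$, $q\ge0$, $k\ge2$, $\ell\ge1$, and a real $\alpha\ge1$. The
following are equivalent.
\begin{enumerate}
\item $\Cover(k,\ell)$ can be solved in time $\tO(m^\alpha)$.
\item For these $c,q,k,\ell$, the problem \Learn{} can be solved in time
  $O(|\Xi|)+\tO(m^\alpha)$.
\item For these $c,q,k,\ell$ and unlabeled graphs, the existence of a
  consistent hypothesis can be decided in time $\tO((|\Xi|+m)^\alpha)$.
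\end{enumerate}
\end{theorem}

Thus the optimal exponent depends neither on the clique-width (from $4$ on) nor
on the quantifier rank. For $k\ge\ell$, the problem $\Cover(k,\ell)$ is the
coverage version of Klee's measure problem. For $\ell\ge3$, the best exponent
we are aware of for that problem is $\ell/2$, which goes back to Overmars and
Yap~\cite{OY}. We do not prove that $\ell/2$ is optimal.
Theorem~\ref{thm:equiv} shows that it can be lowered for learning exactly if it
can be lowered for coverage.

Our third result determines the parameterized complexity of the problem.

\begin{theorem}\label{thm:w1}
Deciding whether an instance of \Learn{} has a consistent hypothesis is
\Wone-complete with parameter $\kappa$. It is \Wone-hard with parameter $\ell$
on unlabeled graphs for $c=4$ and all fixed $q\ge0$ and $k\ge2$.
\end{theorem}

The \Wone-hardness result in~\cite[Section~7]{BGR} is about finding parameters
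for a prescribed formula. Its instances have only positive examples, so they
are trivial for a learner that may choose the formula. Theorem~\ref{thm:w1}
applies to the learning problem itself.

Lastly, Theorem~\ref{thm:main} gives an agnostic PAC-learning algorithm whose
running time is polynomial in $1/\varepsilon$ and $\log(1/\delta)$
(Corollary~\ref{cor:pac}). In~\cite{BGR}, both $1/\varepsilon$ and $1/\delta$
are part of the parameter, and all subsequences of the sample are tried.

\paragraph*{Related Work}
For $k=1$, learning \MSO{} was studied on strings in~\cite{GLR} and on trees
in~\cite{GrR}. For first-order logic, see~\cite{GR,BGRi}. Grohe and
Tur\'an~\cite{GT} bounded the VC dimension of \MSO{} on graphs of bounded
clique-width. Paszke and Pilipczuk~\cite{PP} refined this by showing that a
formula with $\ell$ parameters defines only $O(|A|^\ell)$ relations on a vertex
set $A$. Our preprocessing step (Proposition~\ref{prop:compress}) is an
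algorithmic form of their result. On its own, it only reduces the search space
to size $O(m^\ell)$.

Chan~\cite{Chan13} solved Klee's measure problem in time $O(m^{\ell/2})$ for
$\ell\ge3$ by alternately simplifying and cutting a cell. The proof of
Theorem~\ref{thm:main} adopts this scheme. The new difficulties are that a tree
cannot be cut into exact halves and that several parameters may interact within
one part of the tree. The reduction from \textsc{Clique} to coverage is also
due to Chan~\cite{Chan10}. Further lower bounds for Klee's
problem~\cite{Kun,GK} assume the hyperclique hypothesis. Refutations of this
hypothesis have recently appeared~\cite{ALPPW,CIMY,Fis}, and refutations of the
Exponential Time Hypothesis have been announced (see~\cite{ALPPW}). Our results
use neither hypothesis.

\section{Preliminaries}

We write $[a,b]$ for an interval of integers and $[n]$ for $[1,n]$, and $\log n$
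stands for $\max\{1,\log_2n\}$. Trees are rooted. Every node is an ancestor of
itself, and a node is \emph{below} each of its ancestors.

\subsection{Clique-Width}

We follow the definitions of~\cite{BGR}. A \emph{labeled graph} is a simple
undirected graph with finitely many unary relations, its labels. A
\emph{$c$-expression} is a term that builds a labeled graph from one-vertex
graphs, using $c$ labels in total. Its operations are disjoint union and three
unary operations: adding all edges between two distinct labels, moving all
vertices from one label to another, and deleting a label. In particular, the
resulting graph has at most $c$ labels.

We view an expression $\Xi$ as a tree with $|\Xi|$ nodes whose leaves are the
vertices of the graph. A graph $G$ with a $c$-expression has one of size
$O_c(|V(G)|)$. As in~\cite{BGR}, an expression is part of the input. Otherwise,
one whose width is bounded in terms of $c$ can be computed in time
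$O_c(|V(G)|^{1+o(1)})+O(|E(G)|)$~\cite{KS}.

\subsection{Monadic Second-Order Logic and Types}

Formulas of \MSO{} quantify over vertices and sets of vertices. We normalize
them in the usual way. For a given quantifier rank, label set, and finite set
of free variables, there are then finitely many formulas, and we can list them.
Let $\beta$ assign vertices of $G$ to finitely many variables. The
\emph{$q$-type} $\tp_q^G(\beta)$ consists of the label set of $G$, the domain
of $\beta$, and all formulas of rank at most $q$ with free variables in this
domain that $\beta$ satisfies in $G$. We use the following form of the
Feferman--Vaught Theorem.

\begin{lemma}[\cite{CMR,Mak}]\label{lem:fv}
For each unary operation $\xi$ above, $\tp_q^{\xi(G)}(\beta)$ can be computed
from $\xi$ and $\tp_q^G(\beta)$. If $\beta_1,\beta_2$ have disjoint domains,
then $\tp_q^{G_1\uplus G_2}(\beta_1\cup\beta_2)$ can be computed from
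$\tp_q^{G_1}(\beta_1)$ and $\tp_q^{G_2}(\beta_2)$.
\end{lemma}

\subsection{Parameterized Complexity}

We use a RAM with logarithmic word length. The notation $\Ok$ hides a factor
that is a computable function of $\kappa$. We need two facts about \Wone{}
under fpt many-one reductions~\cite{FG}. First, \textsc{Clique} is \Wone-hard.
Second, deciding whether a finite relational structure satisfies an existential
first-order sentence, parameterized by the length of the sentence, is in \Wone.

\section{Compressing the Background Graph}\label{sec:compress}

Formally, we study the following problem, where we assume $k,m\ge1$.

\problem{\Learn}{%
\textbf{Instance:} $c$-expression $\Xi$ for a labeled graph $G$, numbers
$q,k,\ell$, training sequence $S\in(V(G)^k\times\{+,-\})^m$\\
\textbf{Parameter:} $\kappa=c+q+k+\ell$\\
\textbf{Problem:} Find an \MSO{} formula
$\varphi(x_1,\dots,x_k;y_1,\dots,y_\ell)$ of rank at most $q$ and
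$\bar w\in V(G)^\ell$ such that $h_{\varphi,\bar w}$ makes no error on $S$, or
report that there are none.}

The problem \ERM{} has the same instances and asks for a hypothesis of this
form with the fewest errors on $S$. There are $\Ok(1)$ formulas, and our
algorithms try each of them. For a fixed formula, we pass to a problem on
trees.

Let $Q$ be a finite set of \emph{states}; we always have $|Q|=\Ok(1)$. In a
\emph{$Q$-tree} $T$, each inner node has one or two ordered children and
carries a function $Q\to Q$ or $Q^2\to Q$, respectively. Each leaf carries an
\emph{on-state} and an \emph{off-state}. For a set $Z$ of leaves, we switch on
exactly the leaves in $Z$ and evaluate the tree bottom-up. We write $\st_t(Z)$
for the resulting state at a node $t$ and $T(Z)$ for the state at the root.

A \emph{tree instance} is a $Q$-tree $T$ whose leaves are partitioned into
non-empty sets $W_1,\dots,W_\ell$ of \emph{candidates} and $m$ sets of size
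$k$, the \emph{examples}. Each example $e$ has a table
$\gamma_e\colon Q\to\{0,1\}$. A \emph{choice} is a tuple
$\bar w\in W_1\times\dots\times W_\ell$, which we also regard as a set of
leaves. Its \emph{cost} is $\sum_e\gamma_e(T(e\cup\bar w))$.

\begin{proposition}\label{prop:compress}
Given $\Xi$, $S$, and $\varphi$, we can compute in time $\Ok(|\Xi|+m)$ a tree
instance with $\Ok(m)$ nodes in which every candidate names a vertex of $G$.
The cost of a choice is the number of errors that $\varphi$ makes on $S$ with
the named vertices as parameters. The minimum cost is the minimum number of
errors over all parameters in $V(G)^\ell$.
\end{proposition}

Before the proof, we develop tools that are used throughout the paper.

\subsection{Cutting and Balancing}

A \emph{piece} $P$ is a $Q$-tree in which at most one leaf has been replaced by
a \emph{hole}. The hole does not count as a leaf, and $L(P)$ denotes the set of
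leaves. Let $M:=Q^Q$. The \emph{value} $P(Z)\in M$ maps a state placed in the
hole to the resulting state at the root, when the leaves in $Z\cap L(P)$ are
switched on. If there is no hole, this function is constant, and we identify it
with a state.

To \emph{discard} leaves, we fix them to be off and absorb every subtree whose
state has become constant into the function of its parent. We also contract all
chains of unary nodes. This takes linear time and preserves $P(Z)$ for all sets
$Z$ of remaining leaves. Thus, we may assume that a piece with $n\ge1$ leaves
has $O(n)$ nodes.

A \emph{cut} of $P$ is a family of pieces, called \emph{parts}, whose leaf sets
partition $L(P)$, such that $P(Z)$ is a function of the values $X(Z)$ of the
parts $X$. We call this function the \emph{gluing function}. Given non-negative
weights on $L(P)$, a cut is \emph{balanced} if it has at most $7$ parts and
every part has a single leaf or at most half of the total weight.

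\begin{lemma}\label{lem:cut}
For a piece $P$ with $n$ leaves, we can compute in time $\Ok(n)$
\begin{enumerate}
\item for a given $A\subseteq L(P)$, a cut into at most $4|A|+3$ parts in which
  every leaf in $A$ is a part by itself (the \emph{cut at $A$});
\item for given weights, a balanced cut and the table of its gluing function.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $A$ be any set of nodes. Add the hole, if there is one, and close the set
under lowest common ancestors. The result $A^*$ has at most $2|A|+1$ nodes. For
each component of $P-A^*$, at most one node of $A^*$ has its parent in the
component, as the lowest common ancestor of two such nodes would lie in the
component. Putting a hole in place of this node makes the component a piece.
The parts are these pieces and the leaves in $A^*$. There are at most
$2|A^*|+1$ of them, and their values determine $P(Z)$ through the functions at
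the nodes of $A^*$. A part without leaves has a fixed value, and we absorb it
into the gluing function. This proves~(1).

For (2), let $A$ consist of a deepest node whose subtree has more than half of
the total weight, or of any node if the total weight is $0$. Every component
lies outside this subtree or within the subtree of a child, so it has at most
half of the weight.
\end{proof}

The next lemma is the classical depth reduction for terms (cf.~\cite{Brent}).

\begin{lemma}\label{lem:balance}
For a piece $P$ with $n$ leaves, we can compute in time $\Ok(n\log n)$ a
$Q'$-tree $P^*$ of height $O(\log n)$ without unary nodes that has the same
leaves and satisfies $P^*(Z)=P(Z)$ for all $Z$. Here
$Q'=M\cup M^2\cup\dots\cup M^6$. Afterwards, $P(Z)$ can be evaluated in time
$\Ok((|Z|+1)\log n)$.
\end{lemma}

\begin{proof}
If $n=1$, then $P^*$ is a leaf that carries the two values of $P$. Otherwise,
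take a balanced cut for unit weights. Every part has at most $n/2$ leaves, and
we treat the parts recursively. We join the results by a binary tree whose
lower nodes collect the values into tuples and whose root applies the gluing
function. To evaluate $P(Z)$, we store all states $\st_t(\emptyset)$ of $P^*$
and recompute only the ancestors of $Z$.
\end{proof}

\begin{lemma}\label{lem:sums}
Let $P$ be a piece with $n$ leaves, and let $W\subseteq L(P)$. Let $\mathcal F$
be a family of disjoint non-empty subsets $e$ of $L(P)\setminus W$, each with a
table $g_e\colon M\to\mathbb N$. The sums
$\sum_{e\in\mathcal F}g_e(P(e\cup\{w\}))$ for all $w\in W$ can be computed in
total time $\Ok(n\log n)$.
\end{lemma}

\begin{proof}
We work in $P^*$. For $e\in\mathcal F$, let $U$ be the set of the
$O(|e|\log n)$ ancestors of leaves in $e$. A node \emph{hangs off} $U$ if it is
not in $U$ but its parent is. We compute $\st_t(e)$ for $t\in U$ bottom-up.
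Then, top-down, we compute a table $g_{e,t}$ for every $t$ that lies in $U$ or
hangs off $U$. It maps a state $\theta$ to the value of $g_e$ at the root when
the state at $t$ is overwritten by $\theta$ in the evaluation for $e$.

Each $w\in W$ is below exactly one node $t$ that hangs off $U$, and
$g_e(P(e\cup\{w\}))=g_{e,t}(\st_t(\{w\}))$. For every $t$ hanging off $U$, we
add $g_{e,t}$ to a table $g_t$, which is initially zero. When all $e$ have been
processed, the sum for $w$ is $\sum_tg_t(\st_t(\{w\}))$, taken over the
$O(\log n)$ ancestors $t$ of $w$.
\end{proof}

\subsection{Selecting the Candidates}

\begin{proof}[Proof of Proposition~\ref{prop:compress}]
As states, we use the subsets of $\{x_1,\dots,x_k,y_1,\dots,y_\ell\}$ and all
potential $q$-types whose domain is such a subset. By Lemma~\ref{lem:fv}, every
inner node of $\Xi$ can be given a function that computes its type from the
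types of its children. Table entries that cannot occur are filled in
arbitrarily.

We replace each leaf $v$ of $\Xi$ by a unary node on top of a binary tree. For
each $i\in[\ell]$, this tree has a leaf in $W_i$ that names $v$ and has the
on-state $\{y_i\}$. For each occurrence of $v$ as the $j$th entry of a tuple in
$S$, it has a leaf with the on-state $\{x_j\}$, which belongs to the
corresponding example. All off-states are $\emptyset$, and the binary nodes
take unions. The unary node maps a set of variables to the type of the
one-vertex graph in which these variables are assigned to $v$. Now
$T(e\cup\bar w)$ is the $q$-type in $G$ of the example together with the named
parameters. We let $\gamma_e$ be $1$ on the types for which $\varphi$ gives the
wrong answer, and $0$ otherwise. This tree instance has size $\Ok(|\Xi|+m)$.

Next, we cut $T$ at the set of all $km$ example leaves. For every part $X$,
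every $I\subseteq[\ell]$, and every $\tau\in M$, we select one tuple
$(w_i)_{i\in I}$ with $w_i\in W_i\cap L(X)$ and $X(\{w_i\mid i\in I\})=\tau$,
if there is one. This takes linear time by a bottom-up pass that stores, at
each node, one witness for each $I$ and each value. We discard all candidates
that occur in no selected tuple. Then $\Ok(m)$ leaves remain.

Given any original choice $\bar w$, replace its entries in each part by the
selected tuple with the same index set and the same value. A part that contains
a candidate contains no example leaf. Hence, $T(e\cup\bar w)$ is unchanged for
every example $e$, and so is the cost.
\end{proof}

\section{Minimizing the Training Error in Higher Dimensions}\label{sec:erm}

The following proposition is the main step towards Theorem~\ref{thm:main}.

\begin{proposition}\label{prop:solve}
In a tree instance with $\Ok(m)$ nodes, a choice of minimum cost can be found
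in time $\Ok(m^{\ell/2})$ if $\ell\ge3$, and in time $\Ok(m\log^2m)$ if
$\ell\le2$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Propositions~\ref{prop:compress} and~\ref{prop:solve} to each of the
$\Ok(1)$ formulas and return the best hypothesis.
\end{proof}

To prove the proposition, we recursively confine the parameters to smaller and
smaller pieces. Once an example meets the piece of only one parameter, its
contribution can be stored with the candidates for that parameter. The size of
a subproblem is therefore governed by the interactions between \emph{pairs} of
parameters. This is the source of the exponent $\ell/2$.

\subsection{Splitting and Simplifying Cells}

Let $\ell\ge1$. The subproblems of the recursion are \emph{cells}. A cell
consists of
\begin{itemize}
\item a partition $\mathcal B$ of $[\ell]$ into \emph{blocks} and disjoint
  pieces $P_B$ for $B\in\mathcal B$, where we write $P_i:=P_B$ for $i\in B$;
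\item a partition of the leaves of these pieces into non-empty candidate sets
  $W_i\subseteq L(P_i)$ for $i\in[\ell]$ and non-empty examples of size at most
  $k$;
\item tables $\gamma_w,\gamma_e\colon M^{\mathcal B}\to\mathbb N$ for all
  candidates $w$ and examples $e$.
\end{itemize}
With $\val(Z):=(P_B(Z))_{B\in\mathcal B}$, the cost of a choice
$\bar w\in W_1\times\dots\times W_\ell$ is
\[
  \sum_{i=1}^\ell\gamma_{w_i}\bigl(\val(\bar w)\bigr)
  +\sum_e\gamma_e\bigl(\val(e\cup\bar w)\bigr).
\]
A tree instance is a cell with one block and $\gamma_w=0$. All table entries
that arise below are at most $m$.

Consider a cell $C$, a block $B$, and a balanced cut of $P_B$. Let $\pi$ map
$B$ to the parts such that $W_i\cap L(\pi(i))\ne\emptyset$ for all $i\in B$. We
obtain the \emph{child} $C_\pi$ as follows. The block $B$ is replaced by the
non-empty fibers of $\pi$, with the corresponding parts as their pieces. The
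other parts are dropped. For $i\in B$, the candidates in
$W_i\setminus L(\pi(i))$ are discarded. Every example loses its leaves in the
dropped parts, and it is deleted if it becomes empty. The choices of $C$ are
thereby partitioned among at most $7^\ell$ children.

\begin{lemma}\label{lem:split}
If $C$ has $n$ leaves, then we can compute its children in time
$\Ok(n\log n)$, with tables for which every choice keeps its cost.
\end{lemma}

\begin{proof}
For a choice $\bar w$ of $C_\pi$, the gluing function determines the old
vector $\val(e\cup\bar w)$ from the new one and from the values $X(e)$ of the
dropped parts $X$. These values do not depend on $\bar w$. We compute them with
Lemma~\ref{lem:balance} and substitute them into $\gamma_e$. The tables
$\gamma_w$ are treated in the same way, using $X(\emptyset)$. Finally, we sum
the tables of the examples that have become empty, and we add the result to
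$\gamma_w$ for every $w\in W_1$.
\end{proof}

For sets $Y,Y'$ of leaves of a cell, let
\[
  \mu(Y,Y'):=|Y\cap Y'|+\sum_e|e\cap Y|\cdot|e\cap Y'|.
\]
This function is symmetric, and it is additive in each argument. It does not
increase when leaves or examples are removed. We let a piece stand for its leaf
set when it is an argument of $\mu$.

\begin{lemma}\label{lem:simplify}
A cell with $n$ leaves can be \emph{simplified} in time $\Ok(n\log n)$ to a
cell with
\[
  \Ok\Bigl(1+\sum_{1\le i<j\le\ell}\mu(P_i,P_j)\Bigr)
\]
leaves, by deleting examples, discarding leaves, and changing the tables of
candidates. Every remaining choice keeps its cost, and the minimum cost is
unchanged.
\end{lemma}

\begin{proof}
If a block $B$ contains distinct $i,j$, then $|L(P_B)|\le\mu(P_i,P_j)$, and
there is nothing to do. For each block $B=\{i\}$, we perform two steps.

First, let $\mathcal F$ be the set of examples contained in $L(P_i)$. For
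$e\in\mathcal F$, the vector $\val(e\cup\bar w)$ arises from $\val(\bar w)$ by
replacing its $B$-entry by $P_i(e\cup\{w_i\})$. For every $w\in W_i$ and
$\bar\tau\in M^{\mathcal B}$, we therefore increase $\gamma_w(\bar\tau)$ by
\[
  \sum_{e\in\mathcal F}
  \gamma_e\bigl(\bar\tau[B\mapsto P_i(e\cup\{w\})]\bigr).
\]
This needs one application of Lemma~\ref{lem:sums} for each $\bar\tau$. We then
delete the examples in $\mathcal F$ and discard their leaves. No cost changes.

Second, we cut $P_i$ at the set $A$ of its remaining example leaves. For every
part $X$, every $\tau\in M$, and every $\bar\tau\in M^{\mathcal B}$, we select
one candidate that minimizes $\gamma_w(\bar\tau)$ among the candidates
$w\in L(X)$ with $X(\{w\})=\tau$, if there are any. Lemma~\ref{lem:balance}
provides the values $X(\{w\})$. We discard all other candidates in $W_i$. In a
choice $\bar w$ with $w_i\in L(X)$, we can replace $w_i$ by the candidate
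selected for $X$, $X(\{w_i\})$, and $\val(\bar w)$. This changes neither
$\val(\bar w)$ nor any $\val(e\cup\bar w)$, so the cost does not increase.

Now $P_i$ has $\Ok(1+|A|)$ leaves. Every example that meets $A$ also meets
another piece, so $|A|\le\sum_{j\ne i}\mu(P_i,P_j)$.
\end{proof}

\subsection{Choosing the Cuts}

Losing a constant factor at every level of the recursion would increase the
exponent. To avoid this, we keep track of the proportions in which the pieces
are cut. Every block $B$ of a cell $C$ gets a positive integer $s_B$, its
\emph{scale}. With $s_i:=s_B$ for $i\in B$, let
\[
  \Phi(C):=\prod_{i=1}^\ell s_i,
  \qquad
  \Psi(C):=\sum_{i<j}\frac{\mu(P_i,P_j)}{s_is_j}.
\]
We think of $\Phi(C)$ as the time budget of the cell. Keeping $\Psi(C)$ bounded
will ensure that the cell is small compared to its budget.

\begin{lemma}\label{lem:scales}
There is a number $s_0$, computable from $\ell$, with the following property.
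Let $C$ be a cell with $n$ leaves, let $B$ be a block of scale $s>s_0$, and
suppose that all scales lie between $\sqrt s$ and $s$. In time $\Ok(n+\log s)$,
we can find a balanced cut of $P_B$ and scales for the children $C_\pi$ such
that
\begin{enumerate}
\item all scales of $C_\pi$ lie between $\sqrt s$ and $s$,
\item $\Phi(C_\pi)\le\frac23\Phi(C)$,
\item $\sum_\pi\Phi(C_\pi)\le(1+14/\sqrt s)^{2\ell}\,\Phi(C)$, and
\item $\Psi(C_\pi)\le\Psi(C)+\ell^2(k+1)/s$.
\end{enumerate}
\end{lemma}

\begin{proof}
We assign the indices in $B$ to parts one after the other, branching over all
possibilities. On each branch, we maintain leaf sets $Y_1,\dots,Y_\ell$ and
integers $r_1,\dots,r_\ell$, starting with $Y_j=L(P_j)$ and $r_j=s_j$. We track
the quantity
\[
  \psi:=\sum_{i<j}\frac{\mu(Y_i,Y_j)}{r_ir_j},
\]
where $\mu$ always refers to $C$. Initially, $\psi=\Psi(C)$.

When it is the turn of $i\in B$, we define weights on $L(P_B)$ by the additive
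function
\[
  \omega(Y):=\sum_{j\ne i}\mu(Y,Y_j)/r_j .
\]
If $i$ is the first index, we compute a cut of $P_B$ that is balanced for
$\omega$. The same cut is used for all later indices. On the branch that
assigns $i$ to the part $X$, we set $Y_i:=L(X)$ and
\[
  r_i:=\begin{cases}
    \lceil\sqrt s\,\rceil&\text{if $|L(X)|=1$ or $\omega(P_B)=0$},\\[1mm]
    \bigl\lceil\max\{\sqrt s,\ s\,\omega(X)/\omega(P_B)\}\bigr\rceil
      &\text{otherwise}.
  \end{cases}
\]
Then $\sqrt s\le r_i\le s$, and the values of $r_i$ for the at most $7$ parts
sum to at most $s+14\sqrt s$. For the first index, we have
$r_i\le\lceil s/2\rceil$, provided that $s\ge4$.

The terms of $\psi$ that involve $i$ sum to $\omega(P_B)/s$ before this step
and to $\omega(X)/r_i$ after it. Unless $|L(X)|=1$, this is no increase. If
$|L(X)|=1$, then $\mu(X,Y_j)\le k+1$ and $r_ir_j\ge s$ for all $j\ne i$, so the
new sum is at most $\ell(k+1)/s$.

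After all indices in $B$ have been assigned, every branch thus satisfies
\[
  \psi\le\Psi(C)+\frac{\ell^2(k+1)}s
  \qquad\text{and}\qquad
  \prod_jr_j\le\frac{\lceil s/2\rceil}s\,\Phi(C).
\]
Summing over the indices in reverse order shows that the products
$\prod_jr_j$ of all branches add up to at most $(1+14/\sqrt s)^\ell\,\Phi(C)$.

It remains to give the same scale to all indices in a new block. On the branch
of $\pi$, we replace the $r_i$ in each fiber of $\pi$ by their geometric mean.
This preserves their product. As a function of $(\ln r_1,\dots,\ln r_\ell)$,
the quantity $\psi$ is convex. It is also invariant under permutations within a
fiber, since the sets $Y_i$ of a fiber coincide. Averaging over these
permutations shows that $\psi$ does not increase.

The scales of $C_\pi$ are the resulting numbers, rounded up. Rounding
preserves~(1), does not increase $\psi$, and multiplies the product by at most
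$(1+1/\sqrt s)^\ell$. This gives~(3), and it gives~(2) if $s_0$ is large
enough. Passing from $C$ to $C_\pi$ does not increase $\mu$, which gives~(4).
All computations can be done with rationals of $\Ok(1)$ words, the rounded
roots being found by binary search.
\end{proof}

\subsection{Bounding the Running Time}

\begin{proof}[Proof of Proposition~\ref{prop:solve}]
For $\ell=0$, we evaluate the examples with Lemma~\ref{lem:balance}. For
$\ell=1$, Lemma~\ref{lem:simplify} leaves a cell with $\Ok(1)$ leaves. So let
$\ell\ge2$.

The initial cell $C_0$ is the tree instance with the scale
$\lceil\sqrt m\,\rceil$. Then $\Phi(C_0)=\Ok(m^{\ell/2})$ and
$\Psi(C_0)=\Ok(1)$. Every cell is simplified when it is created. Let $s(C)$ be
the largest scale of a cell $C$. If $s(C)\le s_0$, we try all choices.
Otherwise, we apply Lemma~\ref{lem:scales} to a block of scale $s(C)$, solve
the children recursively, and return the best result. By item~(1) of that
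lemma, all scales of a cell $C$ are at least $\sqrt{s(C)}$, so the lemma is
always applicable. The algorithm is correct by Lemmas~\ref{lem:split}
and~\ref{lem:simplify}.

Along a path in the recursion tree, $\Phi$ decreases geometrically and stays at
least $1$. Since $s(C)\ge\Phi(C)^{1/\ell}$, every path satisfies
\begin{equation}\label{eq:path}
  \sum_{C\text{ on the path}}s(C)^{-1/2}
  \le\sum_{j\ge0}(2/3)^{j/(2\ell)}=\Ok(1).
\end{equation}
This has two consequences.

First, by item~(4), we have $\Psi(C)=\Ok(1)$ for all cells. Let $N(C)$ be the
product of the two largest entries of $(s_1,\dots,s_\ell)$. By
Lemma~\ref{lem:simplify}, the cell $C$ has $\Ok(N(C))$ leaves. In particular,
cells with $s(C)\le s_0$ have bounded size. The time spent on $C$, including
the construction and simplification of its children, is $\Ok(N(C)\log N(C))$.

Second, divide $\Phi(C)$ by the product of the factors
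$(1+14/\sqrt{s(C')})^{2\ell}$ over all proper ancestors $C'$ of $C$.
By~\eqref{eq:path}, this product is $\Ok(1)$. By item~(3), the quotients of the
children of a cell sum to at most the quotient of the cell. Hence, the sum of
$\Phi$ over any antichain of the recursion tree is $\Ok(m^{\ell/2})$. By
item~(2), for each $j\ge0$, the set
\[
  \mathcal A_j:=\{C\mid(3/2)^j\le\Phi(C)<(3/2)^{j+1}\}
\]
is an antichain.

If $\ell\ge3$, then the third largest entry of $(s_1,\dots,s_\ell)$ is at least
$\sqrt{s(C)}\ge N(C)^{1/4}$. Thus, $N(C)\le\Phi(C)^{4/5}$, and the time spent
on $C$ is $\Ok(\Phi(C)^{9/10})$. The total time is
\[
  \Ok\Bigl(\sum_{j\ge0}(3/2)^{-j/10}\sum_{C\in\mathcal A_j}\Phi(C)\Bigr)
  =\Ok(m^{\ell/2}).
\]
If $\ell=2$, then $N(C)=\Phi(C)$. Each of the $O(\log m)$ non-empty sets
$\mathcal A_j$ then takes time $\Ok(m\log m)$.
\end{proof}

\subsection{PAC Learning}

An \emph{agnostic PAC learner} draws examples from an unknown distribution on
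$V(G)^k\times\{+,-\}$. With probability at least $1-\delta$, the error
probability of its output must be within $\varepsilon$ of that of the best
hypothesis for the given $q,k,\ell$.

\begin{corollary}\label{cor:pac}
Let $n:=\varepsilon^{-2}\log(1/\delta)$. There is an agnostic PAC learner that
draws $\Ok(n)$ examples and runs in time $\Ok(|\Xi|+n\log^2n+n^{\ell/2})$.
\end{corollary}

\begin{proof}
By the proof of Proposition~\ref{prop:compress}, the hypotheses classify any
$m$ tuples in only $\Ok(m^\ell)$ ways. So their VC dimension $d$ is $\Ok(1)$,
as was first shown in~\cite{GT}. Minimizing the training error on
$O((d+\log(1/\delta))/\varepsilon^2)$ examples yields an agnostic PAC
learner~\cite[Chapter~6]{SB}. Now apply Theorem~\ref{thm:main}.
\end{proof}

\section{Reducing Consistent Learning to Box Coverage}\label{sec:toboxes}

A \emph{box} in a grid $[N_1]\times\dots\times[N_\ell]$ is a product of
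intervals $I_i\subseteq[N_i]$. It is \emph{$k$-ary} if $I_i\ne[N_i]$ for at
most $k$ indices $i$.

\problem{$\Cover(k,\ell)$}{%
\textbf{Instance:} grid $[N_1]\times\dots\times[N_\ell]$, list of $m$ $k$-ary
boxes in the grid\\
\textbf{Problem:} Decide whether some point of the grid lies in none of the
boxes.}

After sorting the endpoints, we may assume $N_i\le2m+1$. Conversely, we can
lengthen an axis by duplicating its last coordinate. An uncovered point can be
found with $O(\ell\log m)$ calls to a decision algorithm, by a binary search
that adds $1$-ary boxes.

\begin{proposition}\label{prop:toboxes}
Let $k\ge2$ and $\ell\ge1$. From a tree instance with $\Ok(m)$ nodes, we can
compute $\Ok(\log^{\ell^2}m)$ instances of $\Cover(k,\ell)$, each in time
$\Ok(m\log^{k+1}m)$. In each of them, the $i$th axis is $W_i$ in some order. A
choice has cost $0$ if and only if it is uncovered in at least one instance.
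\end{proposition}

By Lemma~\ref{lem:balance}, we may assume that the tree $T$ has height
$d=\Ok(\log m)$ and no unary nodes. We keep the name $Q$ for its state set. The
idea is to guess how the parameters interact with each other. After that, each
leaf of an example interacts with only one parameter.

\subsection{Ordering the Candidates}

A \emph{signature} is a family $\sigma=(d_{ij},\theta_{ij})_{i\ne j}$ with
$d_{ij}\in[0,d]$ and $\theta_{ij}\in Q$. A choice $\bar w$ \emph{has} the
signature $\sigma$ if, for all $i\ne j$, the lowest common ancestor of $w_i$
and $w_j$ has depth $d_{ij}$, and its child $t$ above $w_j$ satisfies
$\st_t(\bar w)=\theta_{ij}$. We build one instance for each of the
$\Ok(\log^{\ell^2}m)$ signatures. Fix $\sigma$.

For $i\in[\ell]$ and a node $u$ other than the root, we define the
\emph{expected state} $\ex_i(u)$. If the parent of $u$ has depth $d_{ij}$ for
some $j\ne i$, then $\ex_i(u):=\theta_{ij}$ for the least such $j$. Otherwise,
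$\ex_i(u):=\st_u(\emptyset)$. For $w\in W_i$ and an ancestor $t$ of $w$, the
\emph{predicted state} $\pr_i(w,t)$ is obtained by switching on $w$ and
evaluating along the path from $w$ to $t$, using $\ex_i(u)$ for each sibling
$u$ on the way. If $\bar w$ has the signature $\sigma$, then these definitions
give
\begin{equation}\label{eq:predict}
  \st_t(\bar w)=\pr_i(w_i,t)\qquad\text{and}\qquad\st_u(\bar w)=\ex_i(u)
\end{equation}
for all ancestors $t$ of $w_i$ and their siblings $u$.

Let $I_i(t,\theta):=\{w\in W_i\mid w\text{ is below }t\text{ and }
\pr_i(w,t)=\theta\}$. The predicted state at the parent of $t$ depends only on
$t$ and on the predicted state at $t$. This makes the pairs $(t,\theta)$ the
nodes of a forest. If we identify $w$ with the node $(w,\pr_i(w,w))$, then
$I_i(t,\theta)$ is the set of candidates below $(t,\theta)$ in this forest. We
order $W_i$ by a depth-first traversal, in time $\Ok(m)$. Then every set
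$I_i(t,\theta)$ is an interval.

For $i\ne j$, let $R_{ij}$ be the union of the rectangles
$I_i(t,\theta)\times I_j(u,\theta_{ij})$, where $\theta\in Q$ and $(t,u)$
ranges over the ordered pairs of siblings of depth $d_{ij}+1$.

\begin{lemma}\label{lem:signature}
A choice $\bar w$ has the signature $\sigma$ if and only if
$(w_i,w_j)\in R_{ij}$ for all $i\ne j$.
\end{lemma}

\begin{proof}
The forward direction follows from~\eqref{eq:predict}. Conversely, if
$(w_i,w_j)\in R_{ij}$ for all $i\ne j$, then the lowest common ancestors have
the depths $d_{ij}$. We show by induction on the height of $t$ that
$\pr_i(w_i,t)=\st_t(\bar w)$ for all $i$ with $w_i$ below $t$. This is clear
for leaves. For an inner node $t$, let $u$ be the child that is not above
$w_i$. It suffices to check that $\ex_i(u)=\st_u(\bar w)$. The parameters below
$u$ are the $w_j$ for which $d_{ij}$ is the depth of $t$. If there are none,
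both sides equal $\st_u(\emptyset)$. Otherwise, for the least such $j$,
\[
  \ex_i(u)=\theta_{ij}=\pr_j(w_j,u)=\st_u(\bar w),
\]
by the definition of $R_{ij}$ and by induction. So all predictions are correct.
By the definition of $R_{ij}$, the states $\theta_{ij}$ are then correct as
well.
\end{proof}

\subsection{Computing the Boxes}

\begin{proof}[Proof of Proposition~\ref{prop:toboxes}]
We construct boxes that leave exactly the choices with signature $\sigma$ and
cost $0$ uncovered. The first factors of the rectangles forming $R_{ij}$ are
pairwise disjoint. Hence, the complement of $R_{ij}$ is a union of $\Ok(m)$
rectangles. We add these as $2$-ary boxes. By Lemma~\ref{lem:signature}, they
cover exactly the choices with another signature.

Let $a$ be an example leaf. A \emph{guess} for $a$ is a triple $(t,i,\theta)$,
where $t$ is the sibling of an ancestor of $a$, $i\in[\ell]$, $\theta\in Q$,
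and the depth of the parent of $t$ differs from $d_{ij}$ for all $j\ne i$. A
choice $\bar w$ \emph{fits} the guess if $w_i\in I_i(t,\theta)$. Every choice
with signature $\sigma$ fits some guess for $a$. Indeed, take the highest
ancestor of $a$ with no parameter below it, let $t$ be its sibling, let $w_i$
be a parameter below $t$, and let $\theta=\pr_i(w_i,t)$.

Suppose that $\bar w$ has the signature $\sigma$ and fits a guess
$(t,i,\theta)$ for $a$. The condition on the depth ensures that no parameter is
below the sibling of $t$. Together with~\eqref{eq:predict}, this shows that
every sibling $u$ of an ancestor of $a$ satisfies
\[
  \st_u(\bar w)=\begin{cases}
    \st_u(\emptyset)&\text{if $u$ is deeper than $t$},\\
    \theta&\text{if $u=t$},\\
    \ex_i(u)&\text{if $u$ is higher than $t$}.
  \end{cases}
\]

For each example $e$, we go through the $\Ok(\log^km)$ ways of picking one
guess for each leaf of $e$. The choices that fit all $k$ guesses form a $k$-ary
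box. Let $U$ be the set of ancestors of leaves in $e$. A node $u$ that hangs
off $U$ satisfies $\st_u(e\cup\bar w)=\st_u(\bar w)$, and the guesses prescribe
this state by the formula above. If two prescriptions disagree, the box
contains no choice with signature $\sigma$, and we skip it. Otherwise, we
evaluate the nodes of $U$ in time $\Ok(\log m)$. The resulting root state
equals $T(e\cup\bar w)$ for all $\bar w$ in the box that have the signature
$\sigma$. We add the box if $\gamma_e$ maps this state to $1$. A choice with
signature $\sigma$ is then covered by a box added for $e$ if and only if
$\gamma_e(T(e\cup\bar w))=1$.
\end{proof}

\section{Hardness of Consistent Learning in Higher Dimensions}\label{sec:hard}

We now give the converse reduction.

\begin{proposition}\label{prop:fromboxes}
Let $k,\ell\ge1$, $q\ge0$, and $c=4$. From an instance of $\Cover(k,\ell)$ with
$m$ boxes, we can compute in time $\Ok(m\log^km)$ an instance of \Learn{} with
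these values of $c,q,k,\ell$ and an unlabeled graph. It has a consistent
hypothesis if and only if some point is uncovered.
\end{proposition}

Since the learner chooses the formula, the examples have to defeat all formulas
at once. We use automorphisms to force the parameters into the intended
positions. For covered points, we then exhibit a positive and a negative
example that have the same $q$-type together with the parameters.

\subsection{Constructing the Graph}

We define graphs $H_j$ with the labels \emph{red} and \emph{blue}. The graph
$H_0$ consists of a red vertex and a blue vertex, called \emph{pins}, and an
\emph{apex} adjacent to both. The graph $H_{j+1}$ consists of three disjoint
copies of $H_j$ and a new apex adjacent to all their pins. The copies of $H_j$
that occur in the construction of $H_J$ are its \emph{clusters of level $j$}.
The apex of a cluster is adjacent exactly to the pins of that cluster.

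\begin{lemma}\label{lem:period}
There is a $p\ge1$, computable from $q$, such that the following holds for
every multiple $J$ of $p$ and every pin $w$ of $H_J$. If $a_j$ is the apex of
the level-$j$ cluster containing $w$, then $\tp_q^{H_J}(a_j,w)$ is the same for
all $j\in\{p,2p,\dots,J-p\}$.
\end{lemma}

\begin{proof}
Let $v,w$ lie in one copy of $H_j$ within $H_{j+1}$, and let $a$ be the apex of
$H_{j+1}$. The type $\tp_q^{H_j}(v,w)$ determines the type of $w$ in $H_j$ and
the type of the empty assignment in the other two copies. By
Lemma~\ref{lem:fv}, there are functions $F,F'$ on the finite set of $q$-types
of pairs, independent of $j$, with
\[
  \tp_q^{H_{j+1}}(a,w)=F\bigl(\tp_q^{H_j}(v,w)\bigr),\qquad
  \tp_q^{H_{j+1}}(v,w)=F'\bigl(\tp_q^{H_j}(v,w)\bigr).
\]
Let $p$ be the factorial of an upper bound on the number of these types. Then
$F^{2p}=F^p$ and $(F')^{2p}=(F')^p$. With $\theta:=\tp_q^{H_0}(a_0,w)$, we get
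\[
  \tp_q^{H_J}(a_j,w)=(F')^{J-j}\bigl(F^j(\theta)\bigr)
  =(F')^p\bigl(F^p(\theta)\bigr).\qedhere
\]
\end{proof}

Consider an instance of $\Cover(k,\ell)$. Let $b$ be least with
$3^{pb}\ge2m+1$, bring all axes to the length $3^{pb}$, and let $J:=p(b+2)$. We
obtain $H$ from $H_J$ by adding a vertex $v^{\mathrm{red}}$ adjacent to all red
pins and a vertex $v^{\mathrm{blue}}$ adjacent to all blue pins, and then
deleting the labels. The background graph $G$ is the disjoint union of copies
$G_1,\dots,G_\ell$ of $H$.

The graph $G$ has a $4$-expression of size $\Ok(m)$ with the labels red, blue,
new, and old. Every vertex other than a pin is introduced with the label new,
joined to the appropriate pins, and relabeled to old. All labels are deleted at
the end.

In $G_i$, fix a cluster of level $J-p+1$, and let $u_i,u_i',u_i''$ be the
apices of its three clusters of level $J-p$. The cluster of $u_i$ contains
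$3^{pb}$ clusters of level $p$. We identify them, from left to right, with the
coordinates of the $i$th axis. Every cluster within that of $u_i$ whose level
is in $\{p,2p,\dots,J-p\}$ then corresponds to an interval, which we call
\emph{canonical}.

As in a segment tree, every interval is a union of $\Ok(\log m)$ canonical
intervals. So we can replace the given boxes by $\Ok(m\log^km)$ boxes of the
form
\begin{equation}\label{eq:box}
  \{\bar z\mid z_{i_1}\in I_1,\dots,z_{i_k}\in I_k\},
\end{equation}
where $I_j$ is a canonical interval of axis $i_j$, and $i_j=i_{j'}$ implies
$I_j=I_{j'}$. If fewer than $k$ conditions are needed, we repeat one. Note that
a whole axis is a canonical interval.

\subsection{Constructing the Training Sequence}

\begin{proof}[Proof of Proposition~\ref{prop:fromboxes}]
We let a single vertex stand for the $k$-tuple that repeats it. The training
sequence consists of the following examples.
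\begin{enumerate}
\item[(a)] For each $i\in[\ell]$, the vertex $u_i$ is positive, and $u_i'$ and
  $u_i''$ are negative.
\item[(b)] In each $G_i$, the vertex $v^{\mathrm{red}}$ is positive, and
  $v^{\mathrm{blue}}$ is negative.
\item[(c)] For each box~\eqref{eq:box}, the tuple $(u_{i_1},\dots,u_{i_k})$ is
  positive, and $(a_1,\dots,a_k)$ is negative, where $a_j$ is the apex of the
  cluster of $I_j$.
\end{enumerate}

Suppose that $\bar z$ is uncovered. Let $w_i$ be a red pin in the cluster $z_i$
of $G_i$. With these parameters, the quantifier-free formula
$\bigwedge_{j\le k}\bigvee_{i\le\ell}E(x_j,y_i)$ classifies all examples
correctly.

Conversely, let $h_{\varphi,\bar w}$ be consistent. Then no automorphism of $G$
that fixes the parameters maps a positive example to a negative one. Exchanging
the cluster of $u_i$ with that of $u_i'$ or $u_i''$ is an automorphism that
fixes all other vertices. By~(a), every $G_i$ therefore contains a parameter.
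So it contains exactly one, and we may assume that this is $w_i$.

If $w_i$ were outside the cluster of $u_i$, one of the two exchanges would fix
it. Hence, $w_i$ lies in the cluster of $u_i$. Exchanging the two pins of every
level-$0$ cluster of $G_i$, together with $v^{\mathrm{red}}$ and
$v^{\mathrm{blue}}$, is an automorphism that fixes all apices. By~(b), $w_i$ is
thus a pin. Let $z_i$ be the level-$p$ cluster that contains it.

Assume that $\bar z$ lies in a box~\eqref{eq:box}. For each $j$, the pin
$w_{i_j}$ then belongs to the clusters of both $a_j$ and $u_{i_j}$. By
Lemma~\ref{lem:period}, the pairs $(a_j,w_{i_j})$ and $(u_{i_j},w_{i_j})$ have
the same $q$-type in $H_J$. By Lemma~\ref{lem:fv}, the same holds in $G_{i_j}$.
In both tuples of~(c), entries in the same $G_i$ are equal. Applying
Lemma~\ref{lem:fv} to $G=G_1\uplus\dots\uplus G_\ell$ gives
\[
  \tp_q^G(a_1,\dots,a_k,\bar w)=\tp_q^G(u_{i_1},\dots,u_{i_k},\bar w).
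\]
So $h_{\varphi,\bar w}$ misclassifies one of these two examples, a
contradiction. Hence, $\bar z$ is uncovered.
\end{proof}

\subsection{Combining the Reductions}

\begin{proof}[Proof of Theorem~\ref{thm:equiv}]
Assume (1). For every formula, Propositions~\ref{prop:compress}
and~\ref{prop:toboxes} produce polylogarithmically many instances of
$\Cover(k,\ell)$ with $\tO(m)$ boxes, in time $O(|\Xi|)+\tO(m)$. Searching each
of them for an uncovered point gives~(2). Clearly, (2) implies~(3). Since a
$4$-expression is also a $c$-expression, (3) implies~(1) by
Proposition~\ref{prop:fromboxes}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:w1}]
For hardness, we use the reduction of~\cite{Chan10}. Given a graph on $[N]$, we
take the box $\{\bar z\in[N]^\ell\mid z_i=u,\ z_j=v\}$ for all $i<j$ and all
$u,v$ that are equal or non-adjacent. These are at most $\ell^2N^2$ boxes, all
$2$-ary, and the uncovered points are the $\ell$-cliques. Now apply
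Proposition~\ref{prop:fromboxes}.

For membership, we may assume $k\ge2$, by repeating entries, and $\ell\ge1$, by
Theorem~\ref{thm:main}. Since $\log^{j}m=O_j(m)$,
Propositions~\ref{prop:compress} and~\ref{prop:toboxes} yield in fpt time a
list of coverage instances whose axes have length at most $N=\Ok(m)$. We have
to decide whether one of them has an uncovered point.

Let $b:=\lceil N^{1/\ell}\rceil$, lengthen all axes to $b^\ell$, and identify
the coordinates with the words in $[b]^\ell$ in lexicographic order. Every
interval is a union of at most $2\ell b$ sets that each consist of all words
with a given prefix. Hence, every box is a union of at most
$(2\ell b)^\ell=\Ok(m)$ products of such sets.

We form a structure whose elements are the digits in $[b]$ and the names of the
instances, distinguished by a unary relation. For each
$\bar\jmath\in[0,\ell]^\ell$, it has a relation $R_{\bar\jmath}$. For every
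product whose prefixes have the lengths $\bar\jmath$, this relation contains
the name of the instance followed by the digits of the prefixes. The structure
can be computed in fpt time. There is an uncovered point if and only if there
are a name and $\ell^2$ digits such that, for every $\bar\jmath$, the name and
the corresponding prefixes do not form a tuple of $R_{\bar\jmath}$. This is an
existential first-order sentence that depends only on $\ell$.
\end{proof}

The hardness proof also shows that the conditions of Theorem~\ref{thm:equiv}
imply an algorithm for $\ell$-\textsc{Clique} on $N$ vertices with running time
$\tO(N^{2\alpha})$. So already for $k=2$ and $q=0$, an exponent $\alpha<\ell/2$
has to beat exhaustive search for cliques by a polynomial factor. All methods
we know for doing so are algebraic.

\section{Conclusion}

On graphs of bounded clique-width, the background graph contributes only an
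additive linear term to the cost of learning \MSO-definable concepts. The
remaining work takes time $\Ok(m^{\ell/2})$ for $\ell\ge3$ and almost linear
time for $\ell\le2$, even when the training error has to be minimized. For
consistent learning with $k\ge2$, this remaining work is equivalent to box
coverage, and the decision problem is \Wone-complete.

The numerical value of the optimal exponent for $\ell\ge3$ remains open. By
Theorem~\ref{thm:equiv}, it is now a question about boxes alone. It would be
interesting to know whether the new hyperclique
algorithms~\cite{ALPPW,CIMY,Fis} lead to an exponent below $\ell/2$ for
coverage. Such an algorithm would immediately apply to consistent learning for
every clique-width and every quantifier rank.

\end{document}
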